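# A short proof of the factorization theorem for contraction groups of endomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be an endomorphism of a totally disconnected locally compact group $G$, and let $H$ be a closed subgroup that is $\alpha$-stable, or compact and $\alpha$-invariant. Bywaters, Glöckner and Tornier proved that $\operatorname{con}(\alpha,H)=\operatorname{con}(\alpha)H$, together with a version for backward trajectories. We prove both by one short, self-contained argument. It needs no tidy subgroups, no reduction to metrizable groups and no projective limits, and it works when only $H$ is totally disconnected and locally compact. A supplementary section gives short proofs of the other lettered theorems of their paper.

## 1. The theorem

Topological groups are Hausdorff, endomorphisms are continuous, and *t.d.l.c.* means totally disconnected and locally compact. Fix an endomorphism $\alpha$ of a topological group $G$.

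A *trajectory* on an interval $J\subseteq\mathbb Z$ is a family $x=(x_n)_{n\in J}$ in $G$ with $\alpha(x_n)=x_{n+1}$ whenever $n,n+1\in J$. The trajectories on $J$ form a closed subgroup of $G^J$.

Let $I$ be either $\{0,1,2,\dots\}$ (the *forward case*) or $\{0,-1,-2,\dots\}$ (the *backward case*). Backward trajectories are the regressive trajectories of [BGT], reindexed. Limits are taken as $|n|\to\infty$, and "almost all" means all but finitely many.

For a subgroup $H\le G$, let $T(H)$ be the group of trajectories on $I$ with all terms in $H$. We write $x\to H$ if $x$ converges to $e$ modulo $H$: for every identity neighbourhood $V$, we have $x_n\in VH$ for almost all $n$. This condition depends only on the cosets $x_nH$.

**Main Theorem.** *Let $\alpha$ be an endomorphism of a topological group $G$, and let $H$ be a t.d.l.c. subgroup with $\alpha(H)\subseteq H$. In the forward case, assume also that $\alpha(H)=H$ or that $H$ is compact. Then a trajectory $x$ on $I$ satisfies $x\to H$ if and only if some $y\in xT(H)$ converges to $e$.*

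Let $\operatorname{con}(\alpha,H)$ be the set of terms $x_0$ of forward trajectories with $x\to H$. Define $\operatorname{con}^-(\alpha,H)$ in the same way using backward trajectories. For $H=\{e\}$ these are the contraction group $\operatorname{con}(\alpha)$ and the anti-contraction group $\operatorname{con}^-(\alpha)$. Let $H_+$ be the set of terms $h_0$ of backward trajectories in $H$.

The Main Theorem, evaluated at $n=0$, gives the two principal results of [BGT]. In both, $G$ is t.d.l.c. and $H$ is a closed subgroup with $\alpha(H)\subseteq H$.

**Theorem A.** *If $\alpha(H)=H$ or $H$ is compact, then $\operatorname{con}(\alpha,H)=\operatorname{con}(\alpha)H$.*

**Theorem B.** *For every backward trajectory $x\to H$, there is a backward trajectory $y$ with $y_n\in x_nH$ for all $n$ and $y_n\to e$. Consequently*
$$\operatorname{con}^-(\alpha,H)=\operatorname{con}^-(\alpha)H_+\subseteq\operatorname{con}^-(\alpha)H,$$
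*with equality throughout if $\alpha(H)=H$.*

**A correction.** In [BGT], the equality $\operatorname{con}^-(\alpha,H)=\operatorname{con}^-(\alpha)H$ is stated whenever $\alpha(H)\subseteq H$. The inclusion $\supseteq$, called trivial there, can fail. If $G=H$ has order two and $\alpha$ is trivial, the left side is $\{e\}$ and the right side is $G$. All other assertions of Theorems A and B of [BGT] are included above unchanged.

### Previous results

For automorphisms, Dani and Shah [DS] studied the factorization in $p$-adic Lie groups. Baumgartner and Willis [BW, Theorem 3.8] proved it for metrizable t.d.l.c. groups, by successive corrections along a countable neighbourhood base. After partial results of Glöckner [G], Jaworski [J1] removed metrizability by a transfinite argument with quotient groups. Willis's recent notes [W25] quote the result from [BW] and [J1]. Without total disconnectedness, it fails even for compact groups [J2].

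For endomorphisms, the only proof I know is that of [BGT, §§2–7]. It treats forward and backward trajectories separately. In each case it first handles metrizable groups, using subgroups that are tidy above. It then passes to general groups through $\sigma$-compact open subgroups, ordinal-indexed projective systems, Zorn's lemma and a transfinite induction on a cardinal invariant.

Peng [P] recently proved, also using tidiness above, that every endomorphism of a t.d.l.c. group has the shadowing property. That result gives tracing with a fixed precision rather than convergence, and is a relative of Lemma 2 below.

### What is new

1. Choosing one minimal compact coset of trajectories replaces both the successive corrections and the entire non-metrizable argument. No quotient group is formed.
2. One gluing lemma on intervals handles both directions of time.
3. The ambient group $G$ is arbitrary.

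Beyond elementary topology, the proof uses only Tychonoff's theorem, Zorn's lemma and van Dantzig's theorem. The last says that the compact open subgroups of a t.d.l.c. group form a base of identity neighbourhoods [HR, (7.7)].

Several ideas are borrowed. The stabilizing sequence in Lemma 1 is the one behind Willis's construction of subgroups tidy above [W15, §3], and behind the fact that group shifts have finite type [K]. Lemma 2 plays the role of [BW, Lemma 3.10] and [BGT, Lemmas 3.2 and 4.1]. Working with whole trajectories comes from [BGT]. The last step is modelled on the usual proof that minimal sets exist in topological dynamics.

## 2. Proof of the Main Theorem

Throughout this section, $H$ is a t.d.l.c. subgroup of $G$ with $\alpha(H)\subseteq H$.

**Lemma 1 (gluing).** *For each compact open subgroup $U$ of $H$ there is $m\ge0$ with the following property. Let $(C_n)_{n\in J}$ be left cosets of $U$ in $G$, indexed by an interval $J$. Call a trajectory $y$ on a subinterval admissible if $y_n\in C_n$ throughout. If every $[a,b]\subseteq J$ with $b-a\le m+1$ carries an admissible trajectory, then so does $J$.*

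*Proof.* Let $E_k$ be the set of last terms of trajectories $(u_0,\dots,u_k)$ in $U$. The sets $\alpha(E_k)U$ decrease with $k$. Each is a finite union of cosets of $U$, because $\alpha(U)$ is a compact subset of $H$. So there is $m$ such that
$$\alpha(E_k)U=\alpha(E_m)U\qquad\text{for all }k\ge m.$$

We treat finite subintervals by induction on their length. Suppose that $[a,b+1]\subseteq J$, that $b-a\ge m$, and that $y$ is admissible on $[a,b]$. By hypothesis there is an admissible $z$ on $[b-m,b+1]$. On the overlap $[b-m,b]$, the trajectory $y^{-1}z$ lies in $U$. Hence
$$\alpha(y_b)^{-1}z_{b+1}=\alpha(y_b^{-1}z_b)\in\alpha(E_m)\subseteq\alpha(E_{b-a})U.$$
So there is a trajectory $u$ in $U$ on $[a,b]$ with $\alpha(y_bu_b)\in z_{b+1}U=C_{b+1}$. Then $yu$ extends to an admissible trajectory on $[a,b+1]$.

Thus any finitely many of the closed conditions $\alpha(y_n)=y_{n+1}$ can be met in the compact space $\prod_{n\in J}C_n$. Therefore all of them can be met at once. ∎

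**Lemma 2 (one correction).** *In the forward case, assume that $\alpha(H)=H$. Let $x$ be a trajectory on $I$ with $x\to H$, and let $U$ be a compact open subgroup of $H$. Then some $y\in xT(H)$ satisfies $y\to U$.*

*Proof.* Choose an identity neighbourhood $V$ in $G$ with $V^{-1}V\cap H\subseteq U$. Then
$$vH\cap VU=vU\qquad\text{for all }v\in V.\tag{1}$$
Take $m$ from Lemma 1 and put $W=\bigcap_{j=0}^{m+1}\alpha^{-j}(V)$. Let $J\subseteq I$ be a half-line such that $x_nH$ meets $W$ for all $n\in J$. By (1), each set
$$C_n=x_nH\cap VU\qquad(n\in J)$$
is a left coset of $U$.

If $a\in J$ and $w\in x_aH\cap W$, then $\alpha^j(w)\in C_{a+j}$ whenever $0\le j\le m+1$ and $a+j\in J$. Lemma 1 therefore gives an admissible trajectory $y$ on $J$.

The trajectory $x^{-1}y$ on $J$ lies in $H$, and it extends to some $h\in T(H)$. In the backward case we extend it by applying $\alpha$, and in the forward case by choosing preimages in $H$. Extend $y$ to $I$ as $xh$.

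Finally, let $V'\subseteq V$ be an identity neighbourhood. For almost all $n$ there is $v\in x_nH\cap V'$, and then $y_n\in C_n=vU\subseteq V'U$ by (1). So $y\to U$. ∎

We next recall the standard properties of limit sets. Call a trajectory *bounded* if its terms lie in a compact set. For a trajectory $y$ on $I$, let $\omega(y)$ be its set of cluster points, and let $K(y)$ be the closed subgroup generated by $\omega(y)$.

**Lemma 3 (limit sets).**

(a) *If $y$ is bounded, then $\omega(y)$ is compact, $\alpha(\omega(y))=\omega(y)$, and $y\to K(y)$.*

(b) *If $y\to K$ for a compact subgroup $K$, then $y$ is bounded, $K(y)\subseteq K$, and $\alpha(K(y))=K(y)$.*

*Proof.* (a) The set $\omega(y)$ is the intersection of the decreasing compact sets $F_N=\overline{\{y_n:|n|\ge N\}}$. For $N\ge1$ we have $\alpha(F_N)=F_{N+1}$ in the forward case and $\alpha(F_N)=F_{N-1}$ in the backward case. By compactness, $\alpha(\omega(y))=\bigcap_N\alpha(F_N)=\omega(y)$. For each identity neighbourhood $V$, the set $VK(y)$ is a neighbourhood of $\omega(y)$, so it contains some $F_N$.

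(b) Every neighbourhood of $K$ contains some $VK$, and hence almost all $y_n$. So $K\cup\{y_n:n\in I\}$ is compact and $\omega(y)\subseteq K$. Thus $K(y)\subseteq K$ is compact, and $\alpha(K(y))$ is the closed subgroup generated by $\alpha(\omega(y))=\omega(y)$. ∎

**Proof of the Main Theorem.** The "if" direction is immediate. Suppose that $x\to H$. We may assume that $x$ converges to $e$ modulo a compact subgroup of $H$. Indeed, if $H$ is not itself compact, Lemma 2 lets us replace $x$ by such an element of $xT(H)$. By Lemma 3, $K(x)\subseteq H$.

For any trajectory $y$ that converges to $e$ modulo a compact subgroup, put
$$S(y)=y\,T(K(y)).$$
This is a compact subset of $G^I$ containing $y$. Since $y\to K(y)$, every $z\in S(y)$ satisfies $z\to K(y)$. Lemma 3(b) then gives
$$z\in S(y)\quad\Longrightarrow\quad K(z)\subseteq K(y)\ \text{ and }\ S(z)\subseteq S(y).\tag{2}$$

Order the family $\{S(y):y\in S(x)\}$ by inclusion. By compactness, the members of a nonempty chain have a common point $z$. By (2), $S(z)$ is a lower bound for the chain. Zorn's lemma gives $y\in S(x)\subseteq xT(H)$ with $S(y)$ minimal.

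The group $K=K(y)\subseteq H$ is compact and totally disconnected, with $\alpha(K)=K$ and $y\to K$. Let $U$ be any open subgroup of $K$. Lemma 2, applied with $K$ in place of $H$, gives $z\in S(y)$ with $z\to U$. Hence $K(z)\subseteq U$. By minimality $S(z)=S(y)$, so $y\in S(z)$. Now (2) gives
$$K\subseteq K(z)\subseteq U.$$
So $K$ has no proper open subgroup, and $K=\{e\}$ by van Dantzig's theorem. Since $y\to K$, the trajectory $y$ converges to $e$. ∎

This completes the proof of Theorems A and B.

## 3. Supplement: Theorems C–F of [BGT]

The remaining theorems concern the scale and tidy subgroups. Like [BGT], we use Willis's theory [W15] for them, but we use no result of [BGT]. The proof of Theorem C replaces the tidying procedure in the quotient by a count of indices. The proofs of Theorems D and F are shortened versions of arguments in [BW] and [BGT].

### Notation and quoted facts

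From now on $G$ is t.d.l.c. Put $C=\operatorname{con}(\alpha)$ and $C^-=\operatorname{con}^-(\alpha)$. Let $P$ and $P^-$ be the groups of terms $x_0$ of bounded forward and bounded backward trajectories, respectively, and let $L=P\cap P^-$. These are the parabolic, anti-parabolic and Levi subgroups.

For a compact open subgroup $U$, define $U_+$ as in Section 1, and put
$$U_{-k}=\bigcap_{j=0}^k\alpha^{-j}(U),\qquad U_-=\bigcap_{k\ge1}U_{-k},\qquad U^0=U_+\cap U_-,$$
$$U_{--}=\bigcup_{n\ge0}\alpha^{-n}(U_-),\qquad U_{++}=\bigcup_{n\ge0}\alpha^n(U_+).$$
Shifting trajectories shows that $\alpha(U_+)\supseteq U_+$, and that $\alpha$ maps each of $C^-$, $P^-$, $L$ and $U^0$ onto itself.

The *scale* $s(\alpha)$ is the minimum of $[\alpha(U):\alpha(U)\cap U]$ over all compact open subgroups $U$. The subgroup $U$ is *tidy above* if $U=U_+U_-$, or equivalently $U=U_-U_+$. It is *tidy* if in addition $U_{--}$ is closed; this agrees with Willis's definition by [W15, Proposition 9]. We say that $\alpha$ has *small tidy subgroups* if its tidy subgroups form a base of identity neighbourhoods.

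We quote the following from [W15].

- **(W1)** $U_{-k}$ is tidy above for all large $k$ (Proposition 3 and its proof).
- **(W2)** Tidy subgroups exist. If $U$ is tidy, then $[\alpha^{n+1}(U_+):\alpha^n(U_+)]=s(\alpha)$ for all $n\ge0$ (Theorem 2 and Lemma 5).
- **(W3)** $P$ and $P^-$ are closed. If $U$ is tidy, then $U\cap P=U_-$, $U\cap P^-=U_+$, and $P^-\cap\ker\alpha^n\subseteq U$ for all $n$ (Propositions 11, 19 and 20).
- **(W4)** If $U$ is tidy above and contains $U_{++}\cap U_{--}$, then $U$ is tidy (Proposition 8).

For tidy $U$, (W3) implies that
$$g\in P^-,\ \ \alpha^n(g)\in U\quad\Longrightarrow\quad g\in U.\tag{3}$$
Indeed, $\alpha^n(g)\in U_+\subseteq\alpha^n(U_+)$, so $g\in U_+(P^-\cap\ker\alpha^n)\subseteq U$.

By Lemma 3(a), a bounded trajectory $y$ has $\omega(y)\subseteq L$, so $y\to L$. If almost all its terms lie in a compact open subgroup $U$, then $\omega(y)\subseteq U^0$, so $y\to U^0$. The Main Theorem therefore gives
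$$P=CL,\qquad P^-=C^-L,\qquad U_{--}=CU^0,\tag{4}$$
$$U_-=(C\cap U_-)U^0,\qquad U_+=(C^-\cap U_+)U^0.\tag{5}$$

### The scale

For a compact open subgroup $V$, put
$$d_n(V)=[V:V\cap\alpha^{-n}(V)]=|\alpha^n(V)V/V|.$$
In a subgroup or quotient, $d_n$ refers to the induced endomorphism. The next lemma is the comparison behind Möller's limit formula for the scale [M, W15], stated so as to retain arithmetic information.

**Lemma 4.** *If $U$ is tidy, then $d_n(U)=s(\alpha)^n$. For any compact open subgroup $V$, the positive rational numbers $d_n(V)/s(\alpha)^n$ take only finitely many values.*

*Proof.* We have $\alpha^n(U)U=\alpha^n(U_+)U$, and $\alpha^n(U_+)\cap U=U_+$ by (W3). So $d_n(U)=[\alpha^n(U_+):U_+]=s(\alpha)^n$ by (W2).

If $W\le V$ is an open subgroup, then
$$\frac{d_n(V)}{d_n(W)}=\frac{[V:W]}{[V\cap\alpha^{-n}(V):W\cap\alpha^{-n}(W)]}.$$
The denominator is at most $[V:W]^2$, because $g\mapsto(gW,\alpha^n(g)W)$ separates the cosets that it counts. So this ratio takes finitely many values. Now compare both $U$ and $V$ with $U\cap V$. ∎

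**Theorem C.** *Let $H\le G$ be closed, with $\alpha(H)\subseteq H$.*

(a) *There is a tidy subgroup $V$ such that $V\cap H$ is tidy for $\alpha|_H$. Moreover, $s(\alpha|_H)\le s(\alpha)$.*

(b) *If $H$ is normal and $\bar\alpha$ is the induced endomorphism of $G/H$, then $s(\alpha|_H)s(\bar\alpha)$ divides $s(\alpha)$.*

(c) *If in addition $\alpha(H)=H\subseteq P^-$, then $s(\alpha|_H)s(\bar\alpha)=s(\alpha)$.*

*Proof.* Fix a tidy subgroup $U$ and put $A_n=U\cap\alpha^{-n}(U)$.

(a) By (W1), for large $k$ both $V=U_{-k}$ and $V\cap H=(U\cap H)_{-k}$ are tidy above. Both are tidy, because $V_{--}=U_{--}$ is closed, and so is $(V\cap H)_{--}=U_{--}\cap H$, computed in $H$. Also
$$d_n(U\cap H)=|(U\cap H)A_n/A_n|\le[U:A_n]=d_n(U).\tag{6}$$
Taking $n$th roots and using Lemma 4 gives $s(\alpha|_H)\le s(\alpha)$.

(b) Put $B_n=U\cap\alpha^{-n}(HU)$. The chain of subgroups $A_n\le(U\cap H)A_n\le B_n\le U$ gives
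$$d_n(U)=d_n(U\cap H)\cdot i_n\cdot d_n(UH/H),\qquad i_n=[B_n:(U\cap H)A_n].$$
Let $r=s(\alpha)/\bigl(s(\alpha|_H)s(\bar\alpha)\bigr)$. By Lemma 4, $r^n/i_n$ takes finitely many rational values. Since the $i_n$ are integers, the powers of $r$ have bounded denominators. Hence $r$ is an integer.

(c) Let $u\in B_n$, and write $u=u_+u_-$ with $u_\pm\in U_\pm$. Since $u_-\in A_n$, we have $\alpha^n(u_+)\in HU=\alpha^n(H)U$. Choose $h\in H$ with $\alpha^n(h^{-1}u_+)\in U$. As $h^{-1}u_+\in P^-$, (3) gives $h^{-1}u_+\in A_n$. Thus $h\in U\cap H$ and $u\in hA_n$.

This shows that $i_n=1$ for all $n$. So $r^n$ takes finitely many values, and $r=1$. ∎

**Theorem E.** $s(\alpha)=s\bigl(\alpha|_{\overline{C^-}}\bigr)$.

*Proof.* Let $H=\overline{C^-}$ and let $U$ be tidy. By (5), $U=U_+U_-=(U\cap H)U_-$. Since $U_-\subseteq A_n$, equality holds in (6). Apply Lemma 4. ∎

### Small tidy subgroups

**Theorem D.** *The endomorphism $\alpha$ has small tidy subgroups if and only if $C$ is closed. In that case every subgroup that is tidy above is tidy.*

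*Proof.* If $\alpha$ has small tidy subgroups, then $C=\bigcap_{U\text{ tidy}}U_{--}$ is closed. Conversely, if $C$ is closed, then $U_{--}=CU^0$ is closed for every compact open subgroup $U$, by (4). So tidy above implies tidy, and (W1) supplies small tidy subgroups. ∎

**Theorem F.** *The endomorphism $\alpha$ has small tidy subgroups if and only if $\alpha|_L$ does. In that case the following hold, with semidirect products understood topologically.*

(a) *The set $\Omega=CLC^-$ is open, $\alpha(\Omega)\subseteq\Omega$, and multiplication $C\times L\times C^-\to\Omega$ is a homeomorphism.*

(b) *$P=C\rtimes L$ and $P^-=C^-\rtimes L$.*

(c) *$\alpha$ restricts to automorphisms of $P^-$, $L$ and $C^-$.*

(d) *Every tidy $V$ lies in $\Omega$, and $V_-=(C\cap V)\rtimes(L\cap V)$ and $V_+=(C^-\cap V)\rtimes(L\cap V)$.*

(e) *A compact open subgroup $V$ is tidy if and only if $V=(C\cap V)(L\cap V)(C^-\cap V)$ and*
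$$\alpha(C\cap V)\subseteq C\cap V,\qquad\alpha(L\cap V)=L\cap V,\qquad\alpha(C^-\cap V)\supseteq C^-\cap V.$$

(f) *The compact open subgroups $W$ of $L$ with $\alpha(W)=W$ form a base of identity neighbourhoods in $L$.*

*Proof.* If $C$ is closed, so is $\operatorname{con}(\alpha|_L)=C\cap L$. With Theorem D, this gives one implication.

Conversely, suppose that $\alpha|_L$ has small tidy subgroups. Given a compact open $U\le G$, choose $V=U_{-k}$ so that both $V$ and $V\cap L$ are tidy above. Then $V\cap L$ is tidy for $\alpha|_L$, by Theorem D. Every element of $L$ has a bounded backward trajectory in $L$, so (3), applied in $L$, gives $L\cap V_{--}\subseteq V$. Since $V_{++}\cap V_{--}\subseteq L$, (W4) shows that $V$ is tidy.

Now assume that $\alpha$ has small tidy subgroups, and let $U$ range over them.

*Parts (c) and (f).* By (3), $C\cap P^-\subseteq\bigcap U=\{e\}$. Hence the surjective endomorphism $\beta=\alpha|_{P^-}$ is injective. It is open, because the groups $U_+=U\cap P^-$ form a base of identity neighbourhoods in $P^-$ and $\beta(U_+)\supseteq U_+$. Restricting $\beta$ to $L$ and $C^-$ completes (c). The groups $U\cap L=U^0$ give (f).

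*Parts (a), (b) and (d).* If $g\in C^-\cap L$, then $\beta^{-n}(g)\in U\cap L=U^0$ for large $n$, so $g\in U$. Hence $C^-\cap L=\{e\}$. By (5) and (W3),
$$\begin{aligned}P\cap U&=U_-=(C\cap U)(L\cap U),\\ P^-\cap U&=U_+=(C^-\cap U)(L\cap U)=(L\cap U)(C^-\cap U),\\ U&=U_-U_+=(C\cap U)(P^-\cap U).\end{aligned}\tag{7}$$
Let $(A,B,X)$ be one of the triples
$$(C,L,P),\qquad(C^-,L,P^-),\qquad(L,C^-,P^-),\qquad(C,P^-,G).$$
Multiplication $A\times B\to X$ is continuous, and it is injective because $A\cap B=\{e\}$. It is open, because by (7) it maps $a(A\cap U)\times(B\cap U)b$ onto $a(X\cap U)b$. In the first three cases it is onto, by (4).

Conjugating a sequence that tends to $e$ by a bounded sequence gives a sequence that tends to $e$. So $C$ is normal in $P$ and $C^-$ is normal in $P^-$. The first two triples now give (b), and (d) follows from (7). The last two triples give (a), where $\alpha(\Omega)\subseteq\Omega$ because each factor is $\alpha$-invariant.

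*Part (e).* If $V$ is tidy, (7) gives the factorization. The other conditions hold because $C\cap V=C\cap V_-$ is $\alpha$-invariant, $L\cap V=V^0$, and $C^-\cap V=C^-\cap V_+$ is $\beta^{-1}$-invariant.

Conversely, the conditions place $C\cap V$ and $L\cap V$ in $V_-$, and $C^-\cap V$ in $V_+$. So $V=V_-V_+$, and $V$ is tidy by Theorem D. ∎
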